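\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\dd}{\partial}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\newcounter{thcounter}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[thcounter]{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
\newtheorem{clai}[stmcounter]{Claim}
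\theoremstyle{remark}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title{Universality of orbit spaces of equivariantly formal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a compact torus $T$ acts on a closed orientable manifold $X$ with finitely many fixed points, and that $H^{\odd}(X;\Qo)=0$. It is known that $X/T$ has no rational cohomology in degrees $1$ and $2$, and that every triple suspension occurs as such an orbit space. We prove that, in the simply connected case, no other restriction can be seen in a bounded range of degrees. For every finite simply connected complex $K$ with $H^2(K;\Qo)=0$ and every $N$, we construct an action with an $N$-connected map $X/T\to K$. Hence a finite simply connected complex is a homotopy retract of such an orbit space if and only if its second Betti number is zero. Algebraic actions are more rigid: if $X$ is smooth and projective, the cohomology ring of $X/T$ has a second grading. For example, the connected sum $(S^3)^4\#(S^4)^3$ is a retract of the orbit space of a smooth action, but not of an algebraic one.
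\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Consider a smooth action of a compact torus $T$ on a connected closed orientable manifold $X$, with a nonempty finite set of fixed points. We call the action \emph{equivariantly formal} if $H^{\odd}(X;\Qo)=0$. For isolated fixed points, this is equivariant formality in the sense of Goresky, Kottwitz and MacPherson \cite{GKM}. This paper is about the homotopy types of the orbit spaces $X/T$ of such actions. The \emph{complexity} $\frac12\dim X-\dim T$ is allowed to be arbitrary.

In complexity zero the orbit space is acyclic, by the work of Masuda and Panov \cite{MP}. In positive complexity, Buchstaber and Terzi\'c found that $G_{4,2}/T^3$ is the sphere $S^5$, while the homology of $G_{5,2}/T^4$ has torsion \cite{BT1,BT2}; see also \cite{Suss}. Karshon and Tolman \cite{KT} showed that Hamiltonian actions of complexity one in general position always give spheres.

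Ayzenberg and Cherepanov \cite{AC} asked what equivariant formality alone says about the orbit space. They proved that every triple suspension $\Sigma^3L$ of a finite complex is homotopy equivalent to the orbit space of an algebraic action of complexity one. They also conjectured that the reduced homology always vanishes in degrees at most $2$. Ayzenberg and Masuda \cite[Thm.~2]{AM} confirmed this: every equivariantly formal action with isolated fixed points satisfies
\begin{equation}\label{eqAM}
H^1(X/T;\Qo)=H^2(X/T;\Qo)=0.
\end{equation}
Together these results settle the question for Betti numbers. They leave it open for finer invariants, since a suspension has no cup products and is rationally a wedge of spheres.

Our result covers all homotopy invariants that depend on a bounded range of degrees. Recall that a map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$.

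\begin{thm}\label{thmMain}
For a finite simply connected CW-complex $K$, the following conditions are equivalent.
\begin{enumerate}
\item $H^2(K;\Qo)=0$.
\item For every $N$ there exist an equivariantly formal action of a torus $T$ with isolated fixed points on a closed simply connected manifold $X$, and an $N$-connected map $X/T\to K$.
\item $K$ is a homotopy retract of the orbit space of an equivariantly formal torus action with isolated fixed points.
\end{enumerate}
\end{thm}

So, apart from \eqref{eqAM}, the cup products, Massey products, Steenrod operations and Postnikov sections of simply connected orbit spaces are as arbitrary as those of finite complexes. Every simply connected compact Lie group, and every space $\HP^n$, is a retract of an orbit space.

The case of the $12$-manifold
\[
K=(S^3\times S^3\times S^3\times S^3)\,\#\,(S^4\times S^4\times S^4)
\]
deserves a comment. Theorem~\ref{thmMain} applies to it, but we show that $K$ is not a retract of the orbit space of any algebraic torus action with isolated fixed points on a smooth projective variety. The examples of \cite{AC} are of this algebraic kind. Thus Theorem~\ref{thmMain} cannot be proved with projective varieties, and the cohomology ring of the orbit space can tell smooth actions from algebraic ones.

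Theorem~\ref{thmMain} has two limitations. We do not obtain a homotopy equivalence $X/T\simeq K$, since the orbit space may have extra cells of dimension $N$ and higher. Also, the map $X/T\to K$ is $N$-connected integrally, but the odd cohomology of $X$ is only shown to vanish over $\Qo$, whereas in \cite{AC} it vanishes over $\Zo$.

The starting point of the proof comes from \cite{AC}. There, $2$-spheres are spread over a toric variety, and a sphere becomes invisible in the orbit space wherever the stabilizer rotates it. We write $K$, in a range of degrees, as a homotopy colimit of wedges of $2$-spheres, in the spirit of hypercovers and of Stover's resolutions \cite{Stover}. The maps between these wedges do not commute with rotations, and the space obtained by spreading them over a toric variety has odd cohomology in general. We remove it by adding Grassmannians whose own orbit spaces are rationally acyclic in a large range. To check that this works, we use the decomposition of pure sheaves on fans from \cite{BBFK,BL}; the simple case we need is proved below.

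The plan of the paper is this. Section~\ref{secPrelims} contains four lemmas on torus actions. Theorem~\ref{thmMain} is proved in Section~\ref{secProof}. In Section~\ref{secDetails} we derive its consequences for cohomology rings and prove Theorem~\ref{thmAlg}, which gives the obstruction in the algebraic case.

\section{Preliminaries}\label{secPrelims}

Homology and cohomology have rational coefficients unless other coefficients are shown. For a map $A\to B$, the symbol $H_*(B,A)$ stands for the relative homology of the mapping cylinder.

A \emph{finite $T$-complex} is a $T$-space obtained by attaching finitely many cells $T/H\times D^d$, in any order, where $H$ runs over closed subgroups. Compact smooth $T$-manifolds are finite $T$-complexes \cite{Illman}, and so are mapping cylinders of equivariant maps between finite $T$-complexes. We call a finite $T$-complex $Y$ \emph{even} if $H^{\odd}(Y)=0$. By the Serre and Eilenberg--Moore spectral sequences, $Y$ is even if and only if $H^*_T(Y)$ is a free $H^*(BT)$-module with generators of even degree. An even nonempty complex has fixed points, because $\chi(Y^T)=\chi(Y)>0$.

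We often use that the quotient of a simply connected space by a compact Lie group is simply connected if some orbit is connected \cite[Cor.~II.6.3]{Bredon}. The Grassmannian of $k$-planes in a complex vector space $V$ is denoted by $\Gr(k,V)$.

\begin{lem}\label{lemBundles}
Let $Y$ be a connected finite $T$-complex without fixed points. There exist complex $T$-modules $V_1,\ldots,V_m$, each a sum of pairwise distinct characters, and a $T$-map
\[
g\colon Y\to\Gr(k_1,V_1)\times\cdots\times\Gr(k_m,V_m)
\]
such that the image of $g^*$ in equivariant cohomology contains $H_T^{\even}(Y)$.
\end{lem}

\begin{proof}
Let $E_n$ be the $n$-fold join of $T$. The completion theorem \cite[Thm.~2.1]{AS} says that $\{K_T(Y)/I^nK_T(Y)\}\to\{K(Y\times_TE_n)\}$ is an isomorphism of pro-rings, where $I$ is the augmentation ideal. Hence for every $n$ there is $n'\geqslant n$ such that the image of $K(Y\times_TE_{n'})$ in $K(Y\times_TE_n)$ comes from $K_T(Y)$.

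Given $z\in H^{2k}_T(Y)$, choose $n$ so that restriction to $Y\times_TE_n$ is injective in degree $2k$. The Chern character of $Y\times_TE_{n'}$ is a rational isomorphism. Therefore a nonzero multiple of $z$ is the degree $2k$ part of the Chern character of a virtual equivariant bundle on $Y$. The $H^*(BT)$-module $H^{\even}_T(Y)$ is finitely generated. So, as an $H^*(BT)$-algebra, it is generated by the Chern classes of finitely many equivariant bundles $\xi_1,\ldots,\xi_m$.

It remains to embed each $\xi_i$ in a trivial bundle $Y\times V_i$. Every stabilizer $H$ has positive codimension in $T$, so every character of $H$ has infinitely many extensions to $T$. We can therefore choose a sum $V_i$ of distinct characters with the following property. For each cell $T/H\times D^d$, each character of $H$ that occurs in $\xi_i$ over this cell has multiplicity at least $d+\operatorname{rk}\xi_i$ in $V_i$. The space of $H$-equivariant embeddings of the fiber of $\xi_i$ in $V_i$ is then $d$-connected, and an embedding can be built cell by cell. Let $g$ be the product of the classifying maps.
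\end{proof}

The next lemma says that a new torus, acting on additional coordinates, makes a Grassmannian invisible in the orbit space up to any given degree.

\begin{lem}\label{lemGrass}
Let $H$ be a torus, let $V_1,\ldots,V_m$ be complex $H$-modules, and let $k_1,\ldots,k_m$ be positive integers with $n\geqslant k_i((N+1)k_i+1)$ for all $i$. Put
\[
C=\prod\nolimits_{i=1}^m\Gr(k_i,V_i\oplus\Co^n),\qquad T'=(T^n)^m,
\]
where the $i$-th copy of $T^n$ acts in the standard way on the summand $\Co^n$ of the $i$-th factor. Then $\Hr_j(C/(H\times T'))=0$ for $j\leqslant N$.
\end{lem}

\begin{proof}
Let $U=\prod U(k_i)$, with diagonal torus $D$. Let $\Omega$ be the space of tuples of injective linear maps $\Co^{k_i}\to V_i\oplus\Co^n$, and let $\St\subset\Omega$ consist of the isometric ones. Then $\St$ is an equivariant deformation retract of $\Omega$, and $\St/U=C$.

For a finite $U$-complex $Z$ there is a transfer $H^*(Z/D)\to H^*(Z/U)$ whose composition with the pullback is multiplication by $\chi(U/D)\neq0$; see \cite{Oliver,LMM}. Thus $H^*(C/(H\times T'))$ embeds in $H^*(\St/(D\times H\times T'))$. It is enough to prove that the fixed set $(\Omega/T')^L$ is $N$-connected for every closed subgroup $L\subset D\times H$. Indeed, the $(D\times H)$-complex $\St/T'$ is then equivariantly equivalent to a point with cells of dimension greater than $N$ attached, so its orbit space is $N$-connected.

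The space $\Omega/T'$ is a product over $i$, so we may assume $m=1$ and drop the index. A point of $\Omega/T'$ is a tuple $(a,z_1,\ldots,z_n)$ with $a\in\Hom(\Co^k,V)$ and $z_j\in B=(\Co^k)^*/S^1$, such that the rows of $a$ together with the $z_j$ span $(\Co^k)^*$. It is fixed by $L$ if and only if $a$ and all $z_j$ are fixed.

Let $b_j\in B$ be the class of the coordinate covector with index $j$ modulo $k$. It lies in $B^L$. The space $B^L$ is an open cone over a compact polyhedron. Hence there are homotopies $\gamma_j\colon B^L\times[0,1]\to B^L$ with
\[
\gamma_j(z,1)=z,\qquad \gamma_j(z,0)=b_j,\qquad \gamma_j(b_j,t)=b_j.
\]

Take a map $(a,z_1,\ldots,z_n)\colon S^d\to(\Omega/T')^L$ with $d\leqslant N$. Triangulate $S^d$ so finely that each vertex $v$ has a set $I_v$ of at most $k$ indices such that, on the whole star of $v$, the rows of $a$ and the $z_j$ with $j\in I_v$ span. Let $\phi_v$ be the barycentric coordinates, and put
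\[
\rho_j=\min\Bigl(1,\;(d+1)\sum\nolimits_{v\colon j\in I_v}\phi_v\Bigr).
\]
Deform $z_j$ through the maps $\gamma_j(z_j,1-t+t\rho_j)$, $t\in[0,1]$. At each point of $S^d$ some vertex $v$ has $\phi_v\geqslant1/(d+1)$. The $z_j$ with $j\in I_v$ do not move there, so the spanning condition is preserved.

After this deformation, at each point we have $z_j=b_j$ for all but at most $(d+1)k$ indices. By the choice of $n$, this equality holds for some $k$ consecutive indices, and these $z_j$ span by themselves. Now contract $a$ linearly to zero and contract every $z_j$ along $\gamma_j$. The coordinates equal to $b_j$ stay fixed, so this is a null-homotopy inside $(\Omega/T')^L$.
\end{proof}

Let $T[n]\subset T$ be the subgroup of elements of order dividing $n$. If $Y$ is a finite $T$-complex, then so is $Y/T[n]$. It has the same fixed set and the same orbit space as $Y$. It also has the same rational cohomology, since $T[n]$ acts trivially on $H^*(Y)$. If $Y$ is simply connected and has a fixed point, then $Y/T[n]$ is simply connected.

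\begin{lem}\label{lemLift}
Let $Y$ be a simply connected finite $T$-complex with a fixed point, and let $P$ be a finite complex with $\Hr_*(P)=0$. Then every map $P\to Y/T$ lifts, up to homotopy, to $Y/T[n]$ for some $n$.
\end{lem}

\begin{proof}
Let $Y_\infty$ be the mapping telescope of the spaces $Y/T[n!]$. We claim that $Y_\infty\to Y/T$ is an isomorphism on homology with coefficients in $\Zo/p$ for every prime $p$. By induction on cells it is enough to check this for an orbit $O=T/H$. The tori $O/T[n!]$ form a tower of isogenies whose kernels exhaust the torsion of $O$. So $H_1(O_\infty;\Zo)=H_1(O;\Qo)$, the integral homology of $O_\infty$ is the exterior algebra on this group, and $O_\infty$ is acyclic modulo $p$.

The spaces $Y_\infty$ and $Y/T$ are simply connected. Hence the homotopy fiber $\Psi$ of the map between them is a connected simple space, acyclic modulo every prime. Its homotopy groups are therefore $\Qo$-vector spaces. The obstructions to lifting $P\to Y/T$ to $Y_\infty$ lie in the groups $H^{i+1}(P;\pi_i\Psi)$, which vanish. By compactness the lift lands in a finite stage of the telescope.
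\end{proof}

The last lemma allows us to work with complexes instead of manifolds.

\begin{lem}\label{lemManifold}
Let $Y$ be an even simply connected finite $T$-complex with finite fixed set. Then $T\times S^1$ acts with isolated fixed points on a closed simply connected manifold $X$ such that $H^{\odd}(X)=0$ and $X/(T\times S^1)\simeq Y/T$.
\end{lem}

\begin{proof}
The complex $Y$ is obtained from the finite set $Y^T$ by attaching cells $T/H\times D^d$ with $H\neq T$. By induction on these cells we construct a compact $T$-manifold $W$, equivariantly homotopy equivalent to $Y$, whose fixed set is finite and lies in the interior. We construct it together with an equivariant immersion $e\colon W\to V$ of codimension zero into a complex $T$-module with $V^T=0$. Corners are rounded without comment. We start with $W=Y^T$ and $V=0$.

Suppose the next cell is attached along a map $\varphi\colon S^{d-1}\to W^H$. We may assume that $\varphi$ is smooth and lands in the interior. Extend $e\circ\varphi$ to a smooth map $\psi\colon D^d\to V^H$. Choose a faithful unitary $T/H$-module $V_0$ with $V_0^T=0$, and a unit vector $u\in V_0$ with stabilizer $H$. Put $V_1=V_0^{\oplus(d+1)}$ and
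\[
\iota\colon T/H\times D^d\to V_1,\qquad
\iota(t,x)=\frac{2-|x|^2}{\sqrt{1+|x|^2}}\;t\cdot(u,x_1u,\ldots,x_du).
\]
This is an equivariant embedding. It takes the interior of the cell outside the unit disc $D(V_1)$, and it meets the unit sphere $S(V_1)$ transversally along the boundary of the cell.

Extend $\varphi$ and $\psi$ equivariantly. Then $(\psi,\iota)$ embeds the cell in $V\oplus V_1$. Its boundary lifts, along the immersion $e\times\mathrm{id}$, to the embedding $(\varphi,\iota)$ into $W\times S(V_1)$. Take a thin invariant normal disc bundle of the embedded cell whose part over the boundary lies in $V\times S(V_1)$. This part also lifts to an embedding into $W\times S(V_1)$, and we use it to glue the disc bundle to $W\times D(V_1)$. The resulting manifold is immersed in $V\oplus V_1$, has the required equivariant homotopy type, and has no new fixed points. This completes the induction.

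The manifold $W$ is orientable and of even dimension. Let
\[
X=\dd(W\times D^3)=(W\times S^2)\cup(\dd W\times D^3),
\]
where $S^1$ rotates $D^3$ about an axis. The fixed set of $T\times S^1$ is $W^T\times\{\text{poles}\}$. The quotient $D^3/S^1$ is a half-disc, which deformation retracts onto the arc $S^2/S^1$. Hence $X/S^1$ is $T$-equivariantly equivalent to $W$, and $X/(T\times S^1)\simeq Y/T$.

The manifold $X$ is homotopy equivalent to the complement of $W\times\{0\}$ in $W\times D^3$, which has codimension $3$. So $X$ is simply connected. Finally, the subspace $A=(W\times\{\text{pole}\})\cup(\dd W\times D^3)$ is homotopy equivalent to $W$, and
\[
H^i(X,A)\cong H^{i-2}(W,\dd W)\cong H_{\dim W-i+2}(W).
\]
Both $H^*(A)$ and $H^*(X,A)$ vanish in odd degrees, hence so does $H^*(X)$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

Throughout this section $K$ is a finite simply connected complex with $H^2(K)=0$, and $N\geqslant2$ is fixed. The group $\pi_2(K)$ is finite. Therefore the $2$-connected cover $K'\to K$ is a rational homology equivalence, and the homotopy groups of $K'$ are finitely generated. Put $S=\{0,1,\ldots,N\}$.

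\begin{con}\label{conCube}
We define spaces $F_\sigma$ for $\sigma\subset S$, with commuting maps $F_\sigma\to F_\tau$ for $\tau\subset\sigma$. Put $F_\varnothing=K'$. Suppose that the $F_\tau$ are defined for all $\tau\subsetneq\sigma$, and let
\[
M_\sigma=\lim\nolimits_{\tau\subsetneq\sigma}F_\tau.
\]
We assume inductively that for $\tau\neq\varnothing$ the map $F_\tau\to M_\tau$ is a fibration whose fiber is simply connected and has finitely generated homotopy groups. Then $M_\sigma$ is also the homotopy limit, and $M_\sigma\to K'$ is a composition of pullbacks of these fibrations. So $M_\sigma$ is simply connected, and its homotopy groups are finitely generated.

Choose a finite wedge of $2$-spheres $E_\sigma$ and a map $E_\sigma\to M_\sigma$ that is onto on $\pi_2$. Factor this map as
\[
E_\sigma\xrightarrow{\ \simeq\ }F_\sigma\longrightarrow M_\sigma,
\]
where the second arrow is a fibration. It is $2$-connected, so the inductive assumption persists. If $|\sigma|=1$, then $M_\sigma=K'$ has trivial $\pi_2$, and we take $E_\sigma$ to be a point.
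\end{con}

\begin{lem}\label{lemCube}
The map $\hocolim_{\sigma\neq\varnothing}F_\sigma\to K'$ is $(N+2)$-connected.
\end{lem}

\begin{proof}
We use Goodwillie's dual Blakers--Massey theorem \cite[Thm.~2.6]{Good}, which in our notation reads as follows. Suppose that for each nonempty $\sigma$ the map $F_\sigma\to\operatorname{holim}_{\tau\subsetneq\sigma}F_\tau$ is $k(\sigma)$-connected, where $k$ is monotone under inclusion. Then $\hocolim_{\sigma\neq\varnothing}F_\sigma\to F_\varnothing$ is $k_0$-connected, where $k_0$ is the minimum of $|S|-1+\sum_ik(\sigma_i)$ over all partitions of $S$ into nonempty sets $\sigma_i$. Here $k(\sigma)=2$, so $k_0=N+2$.
\end{proof}

From now on all subsets $\sigma,\tau,\rho$ of $S$ are nonempty unless stated otherwise. We regard them as the faces of the simplex $\CP^N/T_0$, where $T_0=T^{N+1}/S^1$ acts on $\CP^N$ in the standard way. Let $O_\sigma=T_0/T_\sigma$ be the orbit of a point whose nonzero coordinates are indexed by $\sigma$. It has dimension $|\sigma|-1$. For $\tau\subset\sigma$ we have $T_\sigma\subset T_\tau$, and hence a projection $O_\sigma\to O_\tau$.

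\begin{con}\label{conY}
We define a torus $T=T_0\times G$ and connected finite $T$-complexes $Y_\sigma$, with $Y_\sigma\subset Y_\tau$ for $\tau\subset\sigma$. Each of them comes with a $T$-map $Y_\sigma\to O_\sigma$ and a $T$-invariant map $Y_\sigma\to F_\sigma$, and these maps are compatible with the inclusions. The torus $G$ acts trivially on $O_\sigma$. It is enlarged at every step, and each new factor acts trivially on everything built before.

Begin with $G=1$ and $Y_S=O_S\times E_S$. Treat the other subsets one at a time, in order of decreasing size. For the next subset $\tau$, let
\[
\dd Y_\tau=\bigcup\nolimits_{\sigma\supsetneq\tau}Y_\sigma
\]
be the colimit of the complexes over it. It is connected. It has no fixed points, since each $Y_\sigma$ in the union maps to an orbit $O_\sigma$ of positive dimension.

Lemma~\ref{lemBundles} gives a $T$-map $g\colon\dd Y_\tau\to\prod_i\Gr(k_i,V_i)$. Choose $n$ as in Lemma~\ref{lemGrass}, multiply $G$ by the torus $T'$ of that lemma, and put
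\[
C_\tau=\prod\nolimits_i\Gr(k_i,V_i\oplus\Co^n).
\]
The subspace $\prod_i\Gr(k_i,V_i)\subset C_\tau$ is fixed by $T'$. So $g$ becomes a map $\dd Y_\tau\to C_\tau$ that is equivariant for the enlarged torus $T$.

The maps $Y_\sigma\to O_\sigma\to O_\tau$ glue to a $T$-map $\dd Y_\tau\to O_\tau$. The maps $Y_\sigma\to F_\sigma\to F_\tau$ glue to a map $\dd Y_\tau/T\to F_\tau$, which we lift up to homotopy to $E_\tau$. Define $Y_\tau$ as the mapping cylinder of the resulting $T$-map
\[
\dd Y_\tau\longrightarrow Z_\tau=O_\tau\times E_\tau\times C_\tau,
\]
where $T$ acts trivially on $E_\tau$. The map $Y_\tau\to O_\tau$ is the retraction to $Z_\tau$ followed by the projection. The map $Y_\tau\to F_\tau$ is $Z_\tau\to E_\tau\to F_\tau$ on $Z_\tau$, and it is given by the chosen homotopy on the cylinder.

Finally, let $Y=\bigcup_\sigma Y_\sigma$. We have $Y_\sigma\cap Y_\tau=Y_{\sigma\cup\tau}$. The maps $Y_\sigma\to F_\sigma\to K'\to K$ glue to a map $f\colon Y/T\to K$. For uniformity, let $C_S$ be a point and $Z_S=Y_S$.
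\end{con}

\begin{clai}\label{claiFixed}
The complex $Y$ is simply connected, and $Y^T$ is finite.
\end{clai}

\begin{proof}
For a vertex $v\in S$, both $O_{\{v\}}$ and $E_{\{v\}}$ are points, so $Y_{\{v\}}\simeq C_{\{v\}}$ is simply connected. These subcomplexes cover $Y$. Any union of the $Y_\sigma$ is connected, since each $Y_\sigma$ is connected and contains $Y_S$. By van Kampen's theorem $Y$ is simply connected.

Fixed points can occur only in the subspaces $Z_{\{v\}}=C_{\{v\}}$. Each module $V_i\oplus\Co^n$ is a sum of pairwise distinct characters of $T$, so $C_{\{v\}}$ has finitely many fixed points.
\end{proof}

\begin{clai}\label{claiOrbit}
We have $H_i(K,Y/T)=0$ for $i\leqslant N$.
\end{clai}

\begin{proof}
There is a homotopy equivalence
\[
Y_\sigma/T\simeq Z_\sigma/T=E_\sigma\times\bigl(C_\sigma/(T_\sigma\times G)\bigr),
\]
under which the map to $F_\sigma\simeq E_\sigma$ is the projection. By Lemma~\ref{lemGrass}, the second factor is rationally acyclic in degrees up to $N$. So $H_i(F_\sigma,Y_\sigma/T)=0$ for $i\leqslant N$, and the same vanishing holds for the map of homotopy colimits.

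The space $Y/T$ is the homotopy colimit of the $Y_\sigma/T$, since $\dd Y_\tau/T\to Y_\tau/T$ is a cofibration for every $\tau$. The claim follows from Lemma~\ref{lemCube} and the rational equivalence $K'\to K$.
\end{proof}

\begin{clai}\label{claiEven}
The complex $Y$ is even.
\end{clai}

\begin{proof}
Let $R=H^*(BT)$ and $\widehat R=H^*(BG)[x_0,\ldots,x_N]$, with $\deg x_v=2$. Identify $R$ with the subalgebra of $\widehat R$ generated by $H^*(BG)$ and the differences $x_v-x_w$. Then
\[
R_\sigma=H^*_T(O_\sigma)=\widehat R/(x_v\colon v\in\sigma),
\]
and $R\to R_\sigma$ is onto. Put $R_\varnothing=\widehat R$. For $\tau\subsetneq\rho$, with $\tau$ possibly empty, we have
\begin{equation}\label{eqLim}
\lim\nolimits_{\tau\subsetneq\sigma\subset\rho}R_\sigma=R_\tau\Big/\Bigl(\prod\nolimits_{v\in\rho\setminus\tau}x_v\Bigr).
\end{equation}
Indeed, both sides split according to the monomials in the variables $x_v$, $v\notin\tau$. A monomial contributes one copy of $H^*(BG)$ to each side if it omits some variable indexed by $\rho\setminus\tau$, and it contributes nothing otherwise.

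The algebra
\[
A_\sigma=H^*_T(Y_\sigma)=H^*(E_\sigma)\otimes H^*_{T_\sigma\times G}(C_\sigma)
\]
is a finitely generated free $R_\sigma$-module concentrated in even degrees. Call a family $\mathcal U$ of subsets \emph{closed} if it contains all supersets of its members, and write $Y_{\mathcal U}=\bigcup_{\sigma\in\mathcal U}Y_\sigma$.

\emph{Step 1.} We show by induction on $|\mathcal U|$ that, for closed $\mathcal U$,
\begin{equation}\label{eqMV}
H^*_T(Y_{\mathcal U})=\lim\nolimits_{\sigma\in\mathcal U}A_\sigma,
\end{equation}
and that $A_\tau\to\lim_{\sigma\supsetneq\tau}A_\sigma$ is onto for every $\tau\in\mathcal U$.

Let $\tau$ be minimal in $\mathcal U$. By induction, $H^*_T(\dd Y_\tau)=\lim_{\sigma\supsetneq\tau}A_\sigma$, so this group is concentrated in even degrees. By the choice of $g$ in Construction~\ref{conY}, the restriction $A_\tau\to H^*_T(\dd Y_\tau)$ is then onto. The enlargements of $G$ do not affect this: they only tensor $H^*_T(\dd Y_\tau)$ with a polynomial ring, and the Chern classes chosen earlier still generate it over $R$. Now the Mayer--Vietoris sequence of $Y_{\mathcal U}=Y_{\mathcal U\setminus\{\tau\}}\cup_{\dd Y_\tau}Y_\tau$ gives \eqref{eqMV}.

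\emph{Step 2.} Let $\mathcal R^\rho$ be the diagram whose value at $\sigma$ is $R_\sigma$ if $\sigma\subset\rho$, and zero otherwise. We show that there are evenly graded vector spaces $B_\rho$ and an isomorphism of diagrams
\begin{equation}\label{eqDecomp}
A\cong\bigoplus\nolimits_\rho B_\rho\otimes\mathcal R^\rho .
\end{equation}
Suppose that such an isomorphism is given on $\mathcal U\setminus\{\tau\}$, where $\tau$ is minimal in a closed family $\mathcal U$. By \eqref{eqLim},
\[
\Lambda=\lim\nolimits_{\sigma\supsetneq\tau}A_\sigma
=\bigoplus\nolimits_{\rho\supsetneq\tau}B_\rho\otimes R_\tau\Big/\Bigl(\prod\nolimits_{v\in\rho\setminus\tau}x_v\Bigr).
\]
So a homogeneous basis of $\bigoplus_{\rho\supsetneq\tau}B_\rho$ is a minimal set of generators of the $R_\tau$-module $\Lambda$. By Step 1 we can lift it to $A_\tau$. The lifts are linearly independent modulo the maximal homogeneous ideal of $R_\tau$, so they extend to a basis of the free module $A_\tau$. After subtracting suitable combinations of the lifts, we may assume that the additional basis elements map to zero in $\Lambda$. Let $B_\tau$ be their span. This extends the isomorphism to $\mathcal U$, and \eqref{eqDecomp} follows by induction.

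\emph{Step 3.} Combining \eqref{eqMV}, \eqref{eqDecomp}, and \eqref{eqLim} with $\tau=\varnothing$, we get
\[
H^*_T(Y)\cong\bigoplus\nolimits_\rho B_\rho\otimes\widehat R\Big/\Bigl(\prod\nolimits_{v\in\rho}x_v\Bigr).
\]
We have $\widehat R=R[x_0]$, and $\prod_{v\in\rho}x_v$ is a monic polynomial in $x_0$ over $R$. Thus $H^*_T(Y)$ is free over $R$ with generators of even degree.
\end{proof}

So far $f$ is only highly connected over $\Qo$. The torsion can be corrected without changing the rational cohomology of $Y$.

\begin{lem}\label{lemTorsion}
There exist an even simply connected finite $T$-complex $Y'$ with finite fixed set and an $N$-connected map $Y'/T\to K$.
\end{lem}

\begin{proof}
By Claims~\ref{claiFixed}--\ref{claiEven}, the complex $Y$ is even and simply connected, its fixed set is finite and nonempty, and the groups $H_i(K,Y/T;\Zo)$ are finite for $i\leqslant N$. We modify $Y$ so that these properties persist and the product of the orders of these groups decreases.

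Suppose that $H_{m+1}(K,Y/T;\Zo)$ is the first nonzero group, and that $m+1\leqslant N$. Both $K$ and $Y/T$ are simply connected, so $m\geqslant1$, and this group equals $\pi_{m+1}(K,Y/T)$. Take an element $a$ of order $k>1$ in it, and let $P=S^m\cup_ke^{m+1}$. Then $a$ is represented by a map of pairs $(\Cone P,P)\to(K,Y/T)$, in the sense that the generator of $H_{m+1}(\Cone P,P;\Zo)=\Zo/k$ goes to $a$.

By Lemma~\ref{lemLift}, we may assume that $P\to Y/T$ lifts to $Y/T[n]$. Extend the lift equivariantly to $T\times P$, and put
\[
Y_1=(Y/T[n])\cup_{T\times P}(T\times\Cone P).
\]
This complex has the same fixed points as $Y$. It is simply connected by van Kampen's theorem. It is even, because $P$ is rationally acyclic.

Its orbit space is $(Y/T)\cup_P\Cone P$, so $f$ extends to it. By the exact sequence of the triple $(K,Y_1/T,Y/T)$, the relative homology in degree $m+1$ is divided by $\langle a\rangle$, and it is unchanged in all other degrees. After finitely many steps we reach $Y'$ with $H_i(K,Y'/T;\Zo)=0$ for $i\leqslant N$. By Whitehead's theorem, $Y'/T\to K$ is $N$-connected.
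\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Assume (1). Applying Lemma~\ref{lemManifold} to the complex $Y'$ of Lemma~\ref{lemTorsion}, we obtain (2). The action can be made effective by dividing by its kernel.

Assume (2) and take $N\geqslant\dim K$. The identity map of $K$ lifts, up to homotopy, along the $N$-connected map $X/T\to K$. This gives (3).

Assume (3). Then $H^2(K)$ embeds in $H^2(X/T)$, which vanishes by \eqref{eqAM}. This gives (1).
\end{proof}

\section{Details and the algebraic case}\label{secDetails}

We first record what Theorem~\ref{thmMain} says about the orbit space itself and about its cohomology ring.

\begin{prop}\label{propShape}
Let $K$ be a finite simply connected complex with $H^2(K)=0$, and let $N>\dim K$. There is an equivariantly formal action with isolated fixed points whose orbit space is homotopy equivalent to $K$ with cells of dimension at least $N$ attached, and which has $K$ as a homotopy retract.
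\end{prop}

\begin{proof}
A homotopy section of an $N$-connected map $X/T\to K$ is bijective on $\pi_i$ for $i<N$. In particular it is $(N-1)$-connected.
\end{proof}

\begin{cor}\label{corRing}
Let $A$ be a finite-dimensional graded commutative $\Qo$-algebra with $A^0=\Qo$, and let $N>2$ exceed its top degree. Then $A$ is isomorphic to $H^*(X/T)/H^{\geqslant N}(X/T)$ for some equivariantly formal action with isolated fixed points if and only if $A^1=A^2=0$.
\end{cor}

\begin{proof}
Necessity is \eqref{eqAM}. Conversely, $A$ is the rational cohomology ring of a finite simply connected complex $K$ \cite{Quillen}. An $N$-connected map $X/T\to K$ induces an isomorphism on cohomology in degrees below $N$.
\end{proof}

Now let a complex torus $T_\Co$ act algebraically on a connected smooth projective variety $X$ with finitely many fixed points, and let $T\subset T_\Co$ be the compact torus. By the Bia\l ynicki-Birula decomposition \cite{BB}, the fixed set of every subtorus of $T$ has no odd cohomology. In particular, the action is equivariantly formal. For such actions Corollary~\ref{corRing} fails.

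\begin{thm}\label{thmAlg}
For an algebraic action as above, there is a decomposition
\[
H^i(X/T;\Co)=\bigoplus\nolimits_{0<2w<i}H^{i,w}\qquad(i>0)
\]
such that $H^{i,w}\cdot H^{i',w'}\subset H^{i+i',w+w'}$.
\end{thm}

We use the following facts from \cite[\S\S8.1--8.3, 9.1]{Deligne}. The cohomology of a simplicial complex algebraic variety, or of a pair of such varieties, has a functorial mixed Hodge structure. It is compatible with cup products and with exact sequences of pairs. For a complex torus, $H^{2w}$ of the classifying space has type $(w,w)$.

\begin{con}\label{conSimplicial}
Let $\mathcal S$ be the finite poset consisting of the trivial subgroup and the identity components of all stabilizers. To a chain $c=(S_0\subseteq\cdots\subseteq S_p)$ in $\mathcal S$ we assign the Borel construction
\[
Z_c=X^{S_p}\times_{T/S_0}E(T/S_0),
\]
where $E(-)$ is the bar construction. These spaces form a simplicial space. Its first face map uses the projection $T/S_0\to T/S_1$, and its last face map uses the inclusion $X^{S_p}\subset X^{S_{p-1}}$. Let $Z$ be its realization. There is a natural map $Z\to X/T$.
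\end{con}

\begin{lem}\label{lemSimplicial}
The map $Z\to X/T$ is a rational homology equivalence.
\end{lem}

\begin{proof}
Construction~\ref{conSimplicial} makes sense for every $T$-subcomplex of $X$, and it respects the attachment of equivariant cells. So it is enough to treat an orbit $T/H$ whose stabilizer has identity component $H^\circ\in\mathcal S$. In this case $Z$ is the homotopy colimit of the diagram $S_0\mapsto B(H/S_0)$ over the poset $\mathcal S_{\leqslant H^\circ}$. This poset has a greatest element, so $Z\simeq B(H/H^\circ)$, which is rationally acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAlg}]
Replace each torus $T/S_0$ by its complexification. This does not change the homotopy type of $Z$, and it presents $Z$ as the realization of the diagonal of a bisimplicial variety. By Lemma~\ref{lemSimplicial}, the ring $H^*(X/T)$ acquires a multiplicative mixed Hodge structure.

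The filtration by the number of distinct terms of a chain is a filtration by simplicial subvarieties. It gives a spectral sequence of mixed Hodge structures
\[
E_1^{p,q}=\bigoplus\nolimits_{S_0\subsetneq\cdots\subsetneq S_p}H^q_{T/S_0}(X^{S_p})\ \Longrightarrow\ H^{p+q}(X/T).
\]
The variety $X^{S_p}$ has no odd cohomology. So, by the localization theorem, $H^q_{T/S_0}(X^{S_p})$ embeds in $H^q_{T/S_0}(X^T)$, which is a sum of copies of $H^q(B(T/S_0))$. Hence $E_1^{p,q}$ vanishes for odd $q$ and has type $(w,w)$ for $q=2w$.

It follows that $\operatorname{gr}^W_{2w}H^i(X/T)=E_\infty^{i-2w,2w}$ has type $(w,w)$, and that there are no odd weights. For such a mixed Hodge structure, the subspaces $H^{i,w}=F^w\cap W_{2w}$ of $H^i(X/T;\Co)$ split the weight filtration. Both filtrations are multiplicative, hence so is this splitting. It remains to exclude $w=0$ and $2w=i$ for $i>0$.

The row $q=0$ computes the cohomology of the homotopy colimit of the contravariant diagram $S\mapsto\pi_0(X^S)$ on $\mathcal S$. The trivial subgroup is the least element of $\mathcal S$, so this homotopy colimit is equivalent to $\pi_0(X)$, a point. Thus $H^{i,0}=0$ for $i>0$.

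The group $E_\infty^{0,i}$ is the image of $H^i(X/T)$ in $\bigoplus_SH^i_{T/S}(X^S)$, and this sum embeds in $\bigoplus_SH^i_{T/S}(X^T)$. The composite map factors through $H^i(X^T)$, which is zero for $i>0$. Thus $H^{i,w}=0$ when $2w=i>0$.
\end{proof}

\begin{cor}\label{corExample}
The manifold $K=(S^3)^4\#(S^4)^3$ is a homotopy retract of the orbit space of a smooth equivariantly formal action with isolated fixed points. It is not a homotopy retract of the orbit space of an algebraic action with isolated fixed points on a smooth projective variety.
\end{cor}

\begin{proof}
The manifold $K$ is $2$-connected, so the first statement follows from Theorem~\ref{thmMain}.

For an algebraic action, Theorem~\ref{thmAlg} gives $H^3=H^{3,1}$ and $H^4=H^{4,1}$. A product of four classes of degree $3$ therefore lies in $H^{12,4}$, and a product of three classes of degree $4$ lies in $H^{12,3}$. Two such products can be equal only if they vanish. The generator of $H^{12}(K)$ is a product of both kinds, so the ring $H^*(K)$ does not embed in $H^*(X/T)$.
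\end{proof}

\begin{rem}
Several questions remain open.
\begin{enumerate}
\item Is every $K$ as in Theorem~\ref{thmMain} homotopy equivalent to an orbit space? The extra cells in our construction arise because Lemmas~\ref{lemGrass} and~\ref{lemCube} hold only in a range of degrees, and because of the correction in Lemma~\ref{lemTorsion}.
\item If $K$ is $2$-connected, can one arrange that $H^{\odd}(X;\Zo)=0$?
\item If any $j$ weights at each fixed point are linearly independent, then $\Hr^i(X/T)=0$ for $i\leqslant j+1$ \cite{AM}, and all $(j+2)$-fold suspensions occur \cite{AC}. Does the analogue of Theorem~\ref{thmMain} hold for $j>1$?
\item Hamiltonian actions lie between the smooth and the algebraic ones. Do they satisfy Theorem~\ref{thmMain}, or is there a symplectic version of the obstruction in Theorem~\ref{thmAlg}?
\end{enumerate}
\end{rem}

\end{document}
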